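\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\setlist[enumerate,1]{label={\rm(\alph*)}}
\setlist[enumerate,2]{label={\rm(\roman*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Minimal Templates for Extensions of $(\pi)$-Adic Fields with Given Invariants}
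\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the Pauli--Sinclair template of Eisenstein polynomials with given ramification polygon and residual polynomials contains one polynomial for each extension, and we construct a smaller template that has this property in many more cases. For every base field and all invariants we find the least order of the group of wild automorphisms, and we show that the mean order is at most twice as large.
\end{abstract}

\maketitle

\section{Introduction}

A table of the extensions of a $p$-adic field should list each isomorphism class once. In degree $p$ such a list was written down by Amano \cite{amano}. In general one produces a finite list with repetitions and filters it by comparing fields, as Pauli and Roblot \cite{PR} did on the basis of Krasner's work \cite{krasner}. The reduced polynomials of Monge \cite{monge} bound the number of repetitions by the degree.

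Pauli and Sinclair \cite{PS} fix the ramification polygon and the residual polynomials. The reduced polynomials then form a \emph{template}: each $\pi$-adic digit of each coefficient runs independently through a prescribed set. Their main theorem \cite[Theorem 6.3]{PS} gives two sufficient conditions for the template to need no filtering. Together these say that the additive residual polynomials $S_m$ are surjective on the residue field, except possibly the one on the steepest segment. In all other cases the output is filtered.

Sinclair \cite{sinclair} computed the mass of the extensions with given invariants, and Doris \cite{doris} showed how to enumerate the invariants. Fejzullahu and Keating \cite{FK} extended Amano's list to extensions with two indices of inseparability. The current tables \cite{families} are built by computing a distinguished polynomial for every member of a list with repetitions and removing the duplicates \cite{polred}. Isomorphism classes have been counted for given ramification index and inertia degree \cite{HK,mongecount}.

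We determine how redundant a template is, over every base field and for all invariants. For this summary let the degree be a power of $p$. Let $t_1<\dots<t_\ell$ be the ramification breaks, $\kappa(t_i)$ the order of the kernel of $S_{t_i}$ (or $1$ if $t_i\notin\Z$), and $B$ the product of the $\kappa(t_i)$. Put $g=\kappa(t_\ell)$, except for two explicit types of invariants, where $g=p\,\kappa(t_\ell)$. We prove the following in Theorems \ref{thm main} and \ref{thm none}.
\begin{itemize}
\item The largest number of times that a field occurs in the template $\cF$ of \cite{PS} is exactly $B/g$. In particular, filtering is unnecessary if and only if $B=g$.
\item The number of fields lies between $\#\cF\cdot g/B$ and twice that. The factor $2$ is optimal for every $p$.
\item There is an explicit template $\cF'$ for the same fields that is smaller by a factor $\kappa(t_i)$ for every break $t_i$ that is incongruent modulo $p$ to some larger break. We also determine exactly when $\cF'$ needs no filtering.
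\item For a large class of the remaining invariants, no template whose cells have $p$-power size lists each field once.
\end{itemize}
The last two results leave some invariants for which we do not decide whether a template other than $\cF$ and $\cF'$ could be minimal. When the degree is not a power of $p$, the multiplicities and the count refer to fields with a uniformizer fixed to first order, and minimality requires one more condition. That condition is missing from \cite[Theorem 6.3]{PS}, see Example \ref{ex tame}.

\subsection*{Overview}
Section \ref{sec templates} recalls templates and finds a second digit that is controlled by a change of uniformizer. In Sections \ref{sec towers} and \ref{sec one} we cut an extension into steps with one break and describe the choices for each step by Galois cohomology. Section \ref{sec fixed} bounds the proportion of choices to which an automorphism extends, and Section \ref{sec aut} deduces the least and the mean number of automorphisms. The algorithm and the main theorems are in Section \ref{sec gen}, followed by examples in Section \ref{sec ex}.

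\subsection*{Notation}
Let $K$ be a finite extension of $\Q_p$ with uniformizer $\pi$ and residue field $k$ of order $q$. For a finite extension $E$ of $K$ we write $\cO_E$ for its valuation ring and $v_E$ for its normalized valuation, extended to $\overline K$. Its absolute Galois group is $G_E$, with ramification groups $G_E^s$ in the upper numbering, and its higher unit groups are $U_E^i$. We set
\[
e_E=v_E(p),\qquad e_E^*=\frac{p\,e_E}{p-1}.
\]
The Hasse--Herbrand function of $E/M$ is $\phi_{E/M}$. The relation $y\sim z$ means $v_K(y-z)>v_K(y)$. Congruences and divisibility of rational numbers are understood in $\Z_{(p)}$.

We fix representatives $[c]\in\cO_K$ of the $c\in k$ with $[0]=0$, and number the digits $c_j\in k$ of an Eisenstein polynomial of degree $n$ by a single index:
\[
\varphi(x)=\sum_{l=0}^n\varphi_lx^l=x^n+\sum_{j\ge0}[c_j]\,\pi^{1+\lfloor j/n\rfloor}x^{j\bmod n}.
\]
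A \emph{template} is the set of all $\varphi$ with $c_j\in\tau_j$, where the \emph{cells} $\tau_j\subseteq k$ are almost all $\{0\}$. We assume throughout that $p\mid n$.

\section{Templates}\label{sec templates}

Let $\alpha$ be a root of $\varphi$ and $L=K(\alpha)$. The ramification polynomial is
\begin{equation}\label{eq rho}
\rho(x)=\frac{\varphi(\alpha x+\alpha)}{\alpha^n}=\sum_{r=1}^n\rho_rx^r,\qquad
\rho_r=\sum_{l=r}^n\binom lr\varphi_l\,\alpha^{l-n}.
\end{equation}
The nonzero terms of $\rho_r$ have distinct valuations. The ramification polygon is the Newton polygon of $\rho$, and its \emph{points} are the $(r,v_L(\rho_r))$ that lie on it. The \emph{invariants} $\cI$ of $\varphi$ consist of these points, the residues of $\rho_r/\alpha^{v_L(\rho_r)}$ at these points (the coefficients of the residual polynomials), and the digit $\delta_0=c_0$. We fix invariants $\cI$ that occur for some $\varphi$.

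The \emph{breaks} $0<t_1<\dots<t_\ell$ are the negatives of the nonzero slopes. The segment of slope $-t_i$ runs from $(P_i,J_i)$ to $(P_{i-1},J_{i-1})$, so $P_\ell=1$ and $(P_0,J_0)=(p^{v_p(n)},0)$. We put $Q_i=P_{i-1}/P_i$ and
\[
\Phi(\lambda)=\min_r\,(v_L(\rho_r)+r\lambda)=n\phi_{L/K}(\lambda).
\]
For an integer $m\ge1$ let $S_m\in k[x]$ be the reduction of $\rho(\alpha^mx)/\alpha^{\Phi(m)}$. It is additive, and it is a monomial unless $m$ is a break. Let $\kappa(m)$ be the order of the kernel of $S_m\colon k\to k$, and put $\kappa(t)=1$ for $t\notin\Z$.

The following is contained in \cite[Sections 3--5]{PS}; see also \cite{monge,doris}.

\begin{lemma}\label{lem known}
\begin{enumerate}
\item The abscissa of a point on a non-horizontal segment is a power of $p$ that divides its ordinate.
\item The polynomials with invariants $\cI$ are those whose digits have prescribed values on a finite set of positions. This set depends only on $e_K$ and the points.
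\item Let $m\ge1$, $\theta\in k$, and $\alpha'\equiv\alpha(1+[\theta]\alpha^m)\bmod\alpha^{m+2}$. The minimal polynomial $\varphi'$ of $\alpha'$ has invariants $\cI$, and its digits satisfy
\[
c'_{\Phi(m)}=c_{\Phi(m)}+T_m(\theta),\qquad\text{where } T_m=-(-\delta_0)^{1+\lfloor\Phi(m)/n\rfloor}S_m .
\]
\end{enumerate}
\end{lemma}

No position $\Phi(m)$ is prescribed, as (c) shows after an unramified base change. The template $\cF$ of Pauli and Sinclair has the prescribed digits of (b), a set of representatives of $k/T_m(k)$ containing $0$ in the cell $\Phi(m)$, and $k$ in every other cell. Thus
\[
\#\cF=\mu B,\qquad B=\kappa(t_1)\cdots\kappa(t_\ell),
\]
where $\mu$, the product of the sizes of the other cells, is a power of $q$.

\begin{definition}
A \emph{framed extension} is a field $L=K(\alpha)$ together with the class of $\alpha$ modulo $\alpha^2$, where the minimal polynomial of $\alpha$ has invariants $\cI$. Isomorphisms must preserve this class. We write $\cL$ for the set of isomorphism classes and $\Aut_1(L)$ for the automorphism group, which is the group of wild automorphisms of $L/K$.
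\end{definition}

\begin{lemma}[{compare \cite[Theorem 1]{monge}}]\label{lem monge}
Each $L\in\cL$ is generated by exactly $B/\#\Aut_1(L)$ polynomials in $\cF$. Hence $\sum_{L\in\cL}1/\#\Aut_1(L)=\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem known}(c) with $\theta=0$, the digit at $\Phi(m)$ depends only on the uniformizer modulo $\alpha^{m+2}$. Given the uniformizer modulo $\alpha^{m+1}$, exactly $\kappa(m)$ of its lifts modulo $\alpha^{m+2}$ put this digit into its cell. So exactly $B$ uniformizers in the given class have their minimal polynomial in $\cF$. Two of them have the same one if and only if they are conjugate under $\Aut_1(L)$.
\end{proof}

Lemma \ref{lem known}(a) and the relation $J_i=J_{i-1}+(P_{i-1}-P_i)t_i$ give
\begin{equation}\label{eq cong}
(Q_i-1)t_i\in\Z,\qquad J_i/P_i\equiv-t_i\pmod p.
\end{equation}
The next result generalizes the computation in \cite[Example 6.2]{PS}. In degree $p$ the digits in question are those that vanish in Amano's trinomials.

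\begin{proposition}\label{prop pivot}
Let $m<t_i$ be a positive integer with $m\not\equiv t_i\bmod p$, and let $j=J_i+P_im$. In the situation of Lemma \ref{lem known}(c) we have $c'_j=c_j+\varepsilon\theta^{P_i}$, where $\varepsilon\in k^\times$ depends only on $\cI$, $i$, and $m$.
\end{proposition}

\begin{proof}
Write $P=P_i=p^b$ and $J=J_i$. We have $pP\mid n$, and $v_p(j)=b$ by (\ref{eq cong}). Define $\wt(\sum a_lx^l)=\min_l\,(nv_K(a_l)+l)$ on $\cO_K[x]$. The value of a polynomial at $\alpha'$ has valuation at least its weight, with equality in degree less than $n$. By (\ref{eq rho}), applied to $r=p^{\min(s,b)}$, for $1\le l\le n$ and $s=v_p(l)$ we have
\begin{equation}\label{eq layer}
\wt\bigl(p^{\max(s-b,0)}\varphi_lx^l\bigr)\ge n+J .
\end{equation}
The same holds for $\varphi'$.

Choose $Y\in x^m\cO_K[x]$ with $\alpha=\alpha'(1+Y(\alpha'))$ and set
\[
H=\varphi(x+xY)-\varphi(x)=\sum_{r\ge1}D_rY^r,\qquad D_r=\sum_l\binom lr\varphi_lx^l .
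\]
Then $H(\alpha')=(\varphi'-\varphi)(\alpha')$ and $\wt(D_r)=n+v_L(\rho_r)$. For $r<P$ we have $v_L(\rho_r)\ge J+t_i(P-r)$, so $\wt(D_rY^r)>n+j$.

Let $r>P$ and consider a monomial of $\varphi_lx^l\binom lrY^r$ whose degree $a$ is not divisible by $pP$. The derivative of $\binom lrY^r$ is divisible by $l$. So if $s=v_p(l)>b$, the coefficient of $x^{a-l}$ in $\binom lrY^r$ is divisible by $p^{s-b}$. For every $s$, (\ref{eq layer}) now shows that the monomial has weight at least $n+J+rm>n+j$. Therefore
\[
H=H_0+D_PY^P+H_1,\qquad H_0\in\cO_K[x^{pP}],\quad\wt(H_0)>n+Pm,\quad\wt(H_1)>n+j .
\]

Let $\psi$ be the part of $\varphi'$ in $\cO_K[x^{pP}]$. By (\ref{eq layer}) we have $v_L(\psi(\alpha'))\ge n+J$. Division by the Eisenstein polynomial $\psi$ gives $H_0=U\psi+R$ with $U,R\in\cO_K[x^{pP}]$, $\deg R<n$, and $\wt(U)>Pm$. It follows that
\[
(\varphi'-\varphi-R)(\alpha')\equiv D_P(\alpha')Y(\alpha')^P\equiv\alpha^n\rho_P\,(-[\theta]\alpha^m)^P\pmod{\alpha^{n+j+1}}.
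\]
The polynomial on the left has degree less than $n$, and $R$ has no term of degree $j\bmod n$. As $\alpha^n\sim-[\delta_0]\pi$, the claim follows with $\varepsilon$ equal to $-(-\delta_0)^{1+\lfloor j/n\rfloor}$ times the residue of $\rho_P/\alpha^J$.
\end{proof}

\section{Residual Polynomials in Towers}\label{sec towers}

We use ramification theory for extensions that need not be Galois \cite[Appendix]{deligne}, \cite{helou}. The function $\phi$ is transitive in towers. If $N/M$ is totally ramified with uniformizer $\beta$ and $\lambda>0$, two $M$-embeddings $\omega,\omega'$ of $N$ lie in the same orbit of $G_M^{\phi_{N/M}(\lambda)}$ if and only if $v_N(\omega'\beta/\omega\beta-1)\ge\lambda$.

Let $\gr\overline K$ be the graded ring of the valued field $\overline K$, and $\overline z$ the class of $z$ in it. This ring is a domain of characteristic $p$ on which wild inertia acts trivially. For a totally ramified extension $E/M$ with ramification polynomial $\rho$ and a rational $\lambda>0$ let
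\[
\Lambda^\lambda_{E/M}=\sum\overline{\rho_r}\,X^r,
\]
the sum being over the $r$ that minimize $v_E(\rho_r)+r\lambda$. These additive polynomials are the residual polynomials, written without reference to a uniformizer. For their behavior in towers compare \cite{GP}.

\begin{lemma}\label{lem comp}
Let $E/N/M$ be totally ramified, and let $\gamma$ and $\beta$ be uniformizers of $E$ and $N$. The polynomials $\Lambda^\lambda$ do not depend on the choice of uniformizers, and
\[
\Lambda^\lambda_{E/M}=\Lambda^{\phi_{E/N}(\lambda)}_{N/M}\circ\Lambda^\lambda_{E/N}.
\]
If $\tau\in G_M$ and $v_E(\tau\gamma/\gamma-1)\ge\lambda$, then $\Lambda^\lambda_{E/N}$ maps the class of $\tau\gamma/\gamma-1$ in $v_E$-degree $\lambda$ to the class of $\tau\beta/\beta-1$ in $v_N$-degree $\phi_{E/N}(\lambda)$.
\end{lemma}

\begin{proof}
Write $\beta=h(\gamma)$ with $h\in T^{[E:N]}\cO_M[[T]]^\times$ and put $\Delta_h(X)=h(\gamma+\gamma X)/\beta-1$. By Weierstrass preparation $h-\beta=U\psi$, where $\psi$ is the minimal polynomial of $\gamma$ over $N$ and $U\in\cO_N[[T]]^\times$. Setting $T=0$ gives $U(0)\gamma^{[E:N]}\sim\beta$. So $\Delta_h$ is the ramification polynomial of $\psi$ times a series congruent to $1$ modulo $\gamma$. Its initial form, when $X$ has valuation $\lambda$, is thus $\Lambda^\lambda_{E/N}$.

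If $\tilde h$ is such a series for $N/M$, then $\Delta_{\tilde h\circ h}=\Delta_{\tilde h}\circ\Delta_h$. Initial forms compose because $\gr\overline K$ is a domain. The case $N=E$ gives the independence of the uniformizer. Finally, $\tau\beta/\beta-1=\Delta_h(\tau\gamma/\gamma-1)$.
\end{proof}

Fix $\xi\in\gr\overline K$ with $\xi^n=-\delta_0\overline\pi$. Let $L_0$ be the tame extension generated by the root of $x^{n/P_0}+[\delta_0]\pi$ with class $\xi^{P_0}$. A framed extension contains a unique root of this polynomial with class $\overline\alpha^{P_0}$, so it is canonically an extension of $L_0$. Its $L_0$-embeddings into $\overline K$ are those with $\overline\alpha=\xi$. Conversely, as $k$ is perfect, every totally ramified extension of $L_0$ of degree $P_0$ has a uniformizer with class $\xi$. Thus $\cL$ is the set of $L_0$-isomorphism classes of such extensions $L$ with prescribed polynomials $\Lambda^\lambda_{L/K}$, and $\Aut_1(L)=\Aut(L/L_0)$.

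\begin{definition}
A totally ramified extension $N/M$ of $p$-power degree has \emph{type} $(t,V)$ if $t$ is its only break and $V\subset\gr\overline K$ is the set of roots of $\Lambda^t_{N/M}$.
\end{definition}

Here $\Lambda^t_{N/M}$ is monic, additive, and separable, so $V$ is an $\F_p$-vector space of order $[N:M]$. The type determines all $\Lambda^\lambda_{N/M}$: we get $X^{[N:M]}$ for $\lambda<t$, and the linear term of $\Lambda^t_{N/M}$ for $\lambda>t$.

The ramification filtration cuts out a canonical chain $L_0\subset L_1\subset\dots\subset L_\ell=L$, the only one in which $L_i/L_{i-1}$ has degree $Q_i$ and the single break $t_i$ (see \cite{helou,GP}). By Lemma \ref{lem comp}, $\Lambda^{t_i}_{L/K}(X)$ is a constant multiple of $\Lambda^{t_i}_{L_i/L_{i-1}}(X^{P_i})$. So $L_i/L_{i-1}$ has type $(t_i,V_i)$, where
\[
V_i=\{z^{P_i}:\Lambda^{t_i}_{L/K}(z)=0\}
\]
depends only on $\cI$. By the same lemma every tower over $L_0$ with these types gives an element of $\cL$.

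Let $\sigma\ne1$ be in $\Aut(L_i/L_0)$ and let $\beta$ be a uniformizer of $L_i$. The class of $\sigma\beta/\beta-1$ is $(\theta\xi^m)^{P_i}$, where $m\in\{t_1,\dots,t_i\}$ is an integer and $0\ne\theta\in\ker S_m$. We call $m$ the \emph{break} and $\theta$ the \emph{leading term} of $\sigma$. By Lemma \ref{lem comp} both are preserved when $\sigma$ is extended to $L_{i+1}$.

\section{Extensions with One Break}\label{sec one}

In this section and the next we fix $i$ and a choice of $M=L_{i-1}$. We write $(t,V)=(t_i,V_i)$, $Q_i=p^w$, and $\kappa=\kappa(t)$. Let $\cX$ be the set of $M$-isomorphism classes of extensions of type $(t,V)$. It is nonempty for every choice of $M$. Indeed, by (\ref{eq rho}) the type depends only on the classes in $\gr\overline K$ of the coefficients of an Eisenstein polynomial, and all choices of $M$ have the same graded ring.

The group $G_{L_0}$ fixes $\xi$, so it acts on $V$, through its tame quotient. For all fields $L_0\subseteq F\subseteq M$ the space $V_0=V^{G_F}$ is the same. It is zero if $t\notin\Z$, and otherwise consists of the $(\theta\xi^t)^{P_i}$ with $\theta\in\ker S_t$. So $\#V_0=\kappa\le q$. For $s>0$ let $H^1_s(F)$ be the group of classes in $H^1(G_F,V)$ that are trivial on $G_F^s$. Put
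\[
\nu(a,b)=\#\{(j,s):0\le j<w,\ s\in p^jt+\Z,\ a\le s<b,\ p\nmid s\}.
\]
The next lemma is a standard application of local class field theory; compare \cite[Section 3]{DDR}.

\begin{lemma}\label{lem fil}
Let $L_0\subseteq F\subseteq M$.
\begin{enumerate}
\item For $0<s\le e_F^*$ we have $\#H^1_s(F)=\kappa q^{\nu(0,s)}$.
\item Suppose that a class with values in a quotient of $V$ is nontrivial on $G_F^s$, where $s>0$, and trivial on $G_F^{s'}$ for all $s'>s$. Then either $s<e_F^*$ is a $p$-adic unit, or $s=e_F^*$ and the image of $G_F^s$ has order $p$.
\item If $V=V_0$ has order $p$, then $\#H^1(G_F,V)\le p^2q^{\nu(0,e_F^*)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E/F$ be a tame Galois extension such that $G_E$ acts trivially on $V$, with group $\Gamma$, ramification index $e$, and residue field $k'$. The tame quotient of $G_F$ is an extension of $\widehat\Z$ by a group of order prime to $p$. So its $H^1$ with values in $V$ has order $\kappa$, and its $H^2$ vanishes. Restriction to wild inertia and the reciprocity map of $E$ therefore give a surjection $H^1(G_F,V)\to\Hom_\Gamma(U_E^1,V)$ with kernel of order $\kappa$. Here $G_F^s$ corresponds to $U_E^{\lceil es\rceil}$.

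The nonzero graded pieces of $U_E^1/(U_E^1)^p$ are the $U_E^r/U_E^{r+1}$ with $p\nmid r$ and $r<e_E^*$, and possibly one of order $p$ at $r=e_E^*$. This proves (b) and, with $E=F$, also (c).

A Sylow $p$-subgroup of $\Gamma$ acts faithfully on $k'$, so the semilinear module $U_E^r/U_E^{r+1}$ is projective over $\F_p[\Gamma]$. Hence $\#H^1_s(F)/\kappa$ is the product of the orders of $\Hom_\Gamma(U_E^r/U_E^{r+1},V)$ over $r<es$ with $p\nmid r$. Let $\chi^s$ denote the character of inertia on the part of $\gr\overline K$ of $v_F$-degree $s$. By Galois descent the $r$-th factor is $q^a$, where $a$ is the multiplicity of $\chi^{r/e}$ in $V\otimes k'$. Now $V$ lies in $v_F$-degree $t/p^b$ for some $b$, and $(p^w-1)t\in\Z$. So the characters in $V\otimes k'$ are the $\chi^{p^jt}$ with $0\le j<w$. This gives (a).
\end{proof}

We now parametrize $\cX$. The affine action of Galois on the roots of a polynomial with one break appears in \cite{GP}, and a related parametrization of the extensions without intermediate fields is in \cite{DDM}.

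\begin{proposition}\label{prop coset}
For $N\in\cX$ with uniformizer $\beta$ let $c(N)\in H^1(G_M,V)$ be the class of the cocycle $\tau\mapsto\overline{\tau\beta/\beta-1}$. Then $N\mapsto c(N)$ is an $\Aut(M/L_0)$-equivariant bijection from $\cX$ onto a coset of $H^1_t(M)$. Each $c(N)$ maps $G_M^t$ onto $V$ and is trivial on $G_M^s$ for $s>t$. Moreover $\Aut(N/M)\cong V_0$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of $M$-embeddings of $N$. For $\omega\in\Omega$ the $\omega'\beta/\omega\beta-1$ are the roots of a ramification polynomial, so their classes run once through $V$. These classes are additive along triples of embeddings and are compatible with $G_M$. Thus $\Omega$ is a $V$-torsor with class $c(N)$. This class determines the $G_M$-set $\Omega$, and hence $N$. Equivariance holds by transport of structure.

As $t$ is the only break, $G_M^s$ acts trivially on $\Omega$ for $s>t$, and $G_M^t$ acts transitively. It acts by translations, through a surjection $\eta\colon G_M^t\to V$. An automorphism of the $G_M$-set $\Omega$ commutes with all translations, so it is the translation by an element of $V_0$.

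Let $N'/M$ have degree $p^w$ and type $(t,V')$, with corresponding surjection $\eta'$. We claim that $V=V'$ and $\ker\eta=\ker\eta'$ are both equivalent to $\eta=\eta'$. Let $E$ be the Galois closure of $NN'$ over $M$. An unramified base change affects none of these data, so we may assume that $E/M$ is totally ramified. Define $b$ by $\phi_{E/M}(b)=t$; it is the last break of $E/M$. For $\tau\in G_M^t$ let $\vartheta(\tau)$ be the class of $\tau\gamma/\gamma-1$ in degree $b$, where $\gamma$ is a uniformizer of $E$. Lemma \ref{lem comp} gives
\[
\eta=\Lambda^b_{E/N}\circ\vartheta,\qquad\eta'=\Lambda^b_{E/N'}\circ\vartheta,\qquad
\Lambda^t_{N/M}\circ\Lambda^b_{E/N}=\Lambda^t_{N'/M}\circ\Lambda^b_{E/N'}.
\]
If $V=V'$, then $\Lambda^t_{N/M}\circ(\Lambda^b_{E/N}-\Lambda^b_{E/N'})=0$, so $\eta=\eta'$. If $\ker\eta=\ker\eta'$, the separable polynomials $\Lambda^b_{E/N}$ and $\Lambda^b_{E/N'}$ have the same set of roots $\vartheta(\ker\eta)$. Their leading coefficients have the same $p^w$-th power, so again $\eta=\eta'$. The converses are clear.

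By the claim, all $c(N)$ with $N\in\cX$ lie in one coset of $H^1_t(M)$. Any class in this coset defines a torsor on which $G_M^t$ acts through $\eta$ and the later groups act trivially. This torsor is the set of embeddings of a totally ramified $N'/M$ with the single break $t$ and $\ker\eta'=\ker\eta$. So $N'\in\cX$ and $\eta'=\eta$. The given action of $V$ and the natural one agree, since both are induced by $G_M^t$. Hence the class is $c(N')$.
\end{proof}

We identify $\cX$ with this coset. Lemma \ref{lem fil} shows that $\#\cX=\kappa q^{\nu(0,t)}$ for every $M$. It also gives the familiar restriction
\begin{equation}\label{eq max}
t_i\le e^*_{L_{i-1}},\qquad\text{and if }p\mid t_i\text{ then }t_i=e^*_{L_{i-1}}\text{ and }Q_i=p .
\end{equation}

\section{Extending Automorphisms}\label{sec fixed}

Let $\sigma\ne1$ be an element of $\Aut(M/L_0)$ with break $m$. It extends to $N\in\cX$ if and only if $N\in\cX^\sigma$, and then it has $\kappa$ extensions. We study
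\[
f(\sigma)=\#\cX^\sigma/\#\cX .
\]
Put $C=\langle\sigma\rangle$, $F=M^C$, and $t'=\phi_{M/F}(t)$. The breaks $m_\tau$ of the elements $\tau\ne1$ of $C$ are less than $t$, and they are congruent to $m$ modulo $p$ \cite[IV, Proposition 11]{serre}. Hence $G_M^s=G_F^{\phi_{M/F}(s)}$ for $s\ge t$, and
\begin{equation}\label{eq tprime}
\#C\cdot t'=t+\sum_{\tau\ne1}m_\tau,\qquad
t-t'\ge\frac{p-1}{p}(t-m)\ge(p-1)(t'-m)>0 .
\end{equation}
The first inequality is strict unless $\#C=p$. We use the inflation-restriction sequence
\begin{equation}\label{eq infres}
0\to V_0\to H^1(G_F,V)\to H^1(G_M,V)^\sigma\xrightarrow{\ \partial\ }V_0 ,
\end{equation}
in which $H^1(C,V_0)$ and $H^2(C,V_0)$ are identified with $V_0$. The preimage of $H^1_t(M)$ in $H^1(G_F,V)$ is $H^1_{t'}(F)$.

\begin{proposition}\label{prop fixed}
Assume $f(\sigma)>0$. Then $t\equiv m\bmod p$, $t'\in p^jt+\Z$ for some $j$, and
\[
f(\sigma)\le q^{-\nu(t',t)},
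\]
with equality if $\kappa=1$. There are three cases.
\begin{enumerate}[label={\rm(\roman*)}]
\item $t'<e_F^*$ and $p\nmid t'$.
\item $t'=e_F^*$.
\item Neither holds. Then $w=1$, both $t$ and $t'$ are integers, and $N/F$ is cyclic for all $N\in\cX^\sigma$. If also $t'<e_F^*$, then $f(\sigma)\le q^{-\nu(t',t)}/p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $c\in\cX^\sigma$ and $W=V/\F_p\,\partial c$. The image of $c$ in $H^1(G_M,W)$ is restricted from $F$. If $W\ne0$, then Lemma \ref{lem fil}(b) gives (i) or (ii). If $W=0$, then $V=V_0$ has order $p$ and $\partial c\ne0$. So $N/F$ is cyclic with last upper break $t'$, which is an integer by the Hasse--Arf theorem. In all cases $t'\in\Z_{(p)}$. Now (\ref{eq tprime}) gives $t\equiv m\bmod p$, and with $(p^w-1)t\in\Z$ it gives $t'\in p^jt+\Z$.

The set $\cX^\sigma$ is a coset of $H^1_t(M)^\sigma$. By (\ref{eq infres}) the kernel of $\partial$ on this group has order $\#H^1_{t'}(F)/\kappa$. So $\#\cX^\sigma\le\#H^1_{t'}(F)$, with equality if $\kappa=1$. In cases (i) and (ii) we conclude by Lemma \ref{lem fil}(a).

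In case (iii) we have $\kappa=p$, and $\partial$ has no zero on $\cX^\sigma$. So $\partial$ vanishes on $H^1_t(M)^\sigma$, and $\#\cX^\sigma=\#H^1_{t'}(F)/p$. We conclude by Lemma \ref{lem fil}(a) if $t'<e_F^*$, and by Lemma \ref{lem fil}(c) if $t'>e_F^*$.
\end{proof}

\begin{lemma}\label{lem descend}
If $\sigma$ has order $p$ and $t'=m+(t-m)/p$ is a $p$-adic unit less than $e_F^*$, then $\sigma$ extends to an automorphism of order $p$ of some $N\in\cX$.
\end{lemma}

\begin{proof}
As $m<e_F^*$ we have $p\nmid m$, so $t$ is a $p$-adic unit less than $e_M^*$. Also $t'\in p^jt+\Z$ for some $j$. For small $\epsilon>0$ restriction gives an injection
\[
H^1_{t'+\epsilon}(F)/H^1_{t'}(F)\to H^1_{t+\epsilon}(M)/H^1_t(M).
\]
The two groups have the same order by Lemma \ref{lem fil}(a). So $\cX$ contains a class restricted from $F$. The corresponding field has the form $M\otimes_FE$, and $\sigma\otimes1$ has order $p$.
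\end{proof}

We call $\sigma$ \emph{special} if $f(\sigma)>0$ and $\nu(t',t)=0$. All other $\sigma$ have $f(\sigma)\le1/q$.

\begin{proposition}\label{prop special}
Let $\sigma$ be special. Then $\sigma$ has order $p$, $t=m+p/(p-1)$, and at least one of the following holds.
\begin{enumerate}
\item $e_M=(p-1)m+1$, $w=1$, and every $N\in\cX^\sigma$ has the form $ME$, where $E/F$ has degree $p$ and break $e_F^*$.
\item $p=2$ and $m=1$, and $w=1$ or $e_M=2$.
\end{enumerate}
If $e_M=(p-1)m+1$, then $m=t_{i-1}$ and $Q_{i-1}=p$. If $p=2$, then $f(\sigma)\le1/\kappa\le1/2$.
\end{proposition}

\begin{proof}
Neither $t'$ nor $t'+1$ is counted by $\nu(t',t)$, so $p\mid t'$ and $t-t'\le1$. In case (ii), $(p-1)(t'-m)=pe_F-(p-1)m$ is a positive integer. Then (\ref{eq tprime}) forces $\#C=p$, $t=m+p/(p-1)$, and $e_M=(p-1)m+1$. In case (iii) we have $t-m\ge p$, and (\ref{eq tprime}) forces $\#C=p=2$ and $t=m+2$.

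If $\partial$ vanishes on $\cX^\sigma$, we are in case (ii), and (a) holds by Lemma \ref{lem fil}(b). This covers odd $p$, since then $t\notin\Z$ and $V_0=0$.

Let $p=2$. Then $m$ is odd and $t'=m+1\le e_F^*$. Suppose $c\in H^1(G_M,V)^\sigma$ has $\partial c\ne0$. Make an unramified base change that trivializes $V$, and apply a linear form that sends $\partial c$ to $1$. This turns $c$ into the restriction of a character of $F^\times$ of order $4$ whose square belongs to $M/F$. That character is nontrivial on the squares of $U_F^m$. Hence
\begin{equation}\label{eq quartic}
\partial c\ne0\quad\Longrightarrow\quad c\text{ is nontrivial on }G_F^{\min(2m,\,m+e_F)}.
\end{equation}
If $\partial c\ne0$ for some $c\in\cX^\sigma$, we get $\min(2m,m+e_F)\le m+1$. As $m<2e_F$, this means $m=1$, and (b) holds. By (\ref{eq quartic}), $\partial$ vanishes on $H^1_t(M)^\sigma$, so $f(\sigma)\le1/\kappa$. We have $\kappa\ge2$ because $w=1$ or $\partial\ne0$.

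Finally let $e_M=(p-1)m+1$ and $m=t_r$. By (\ref{eq max}), $e_M-1\le pe_M/[M:L_{r-1}]$. This is impossible if $[M:L_{r-1}]\ge p^2$.
\end{proof}

Special automorphisms lead to two types of exceptional invariants.

\begin{definition}\label{def exc}
Let $\ell\ge2$. The invariants $\cI$ are \emph{exceptional} in the following two cases.
\begin{enumerate}[label={\rm(\Roman*)}]
\item $p$ is odd, $Q_{\ell-1}=Q_\ell=\kappa(t_{\ell-1})=p$, $t_\ell=t_{\ell-1}+p/(p-1)$, and $\rho_1^p\sim p^p\rho_p\rho_{p^2}^{p-1}$.
\item $p=2$, $t_{\ell-1}=1$, $t_\ell=3$, $Q_\ell=2$, and the nonzero root of $S_3$ has three cube roots in $\ker S_1\subseteq k$.
\end{enumerate}
We put $g=p\,\kappa(t_\ell)$ for exceptional invariants and $g=\kappa(t_\ell)$ for all others, including those with $\ell=1$.
\end{definition}

So $g=p$ in type I and $g=4$ in type II. In every case $g\le q$.

\begin{lemma}\label{lem odd}
Let $p$ be odd and $i=\ell$. If some $\sigma$ is special, then $\cI$ is of type {\rm I}. If $\cI$ is of type {\rm I}, then $\Aut(M/L_{\ell-2})$ acts trivially on $\cX$ for every $M$.
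\end{lemma}

\begin{proof}
By Proposition \ref{prop special} we may assume that $\cI$ satisfies all conditions of type I except possibly the last, and that $\sigma$ generates $\Aut(M/L_{\ell-2})$. Put $z=\theta\xi^m$, where $\theta$ is the leading term of $\sigma$, and let $V$ be the set of roots of $X^p+uX$. We have $\Lambda^m_{M/F}=X^p-z^{p(p-1)}X$, so Lemma \ref{lem comp} gives
\[
\overline{\rho_p}/\overline{\rho_{p^2}}=-z^{p(p-1)},\qquad\overline{\rho_1}/\overline{\rho_p}=u .
\]
The last condition of type I is therefore equivalent to
\begin{equation}\label{eq u}
u\,z^{p(p-1)}=\overline p\,z^{p-1}.
\end{equation}
Comparing degrees, we see that (\ref{eq u}) implies $e_M=(p-1)m+1$. So in both directions we may assume this relation, which gives $t'=e_F^*=t-1$ and $\nu(t',t)=0$.

Let $E/F$ be any extension of degree $p$ with break $e_F^*$, for instance the one generated by a $p$-th root of a uniformizer. By (\ref{eq rho}), $\Lambda^\lambda_{E/F}=\overline pX$ for large $\lambda$. The extension $ME/M$ has break $t$, and $ME/E$ is cyclic with $\Lambda^m_{ME/E}=X^p-z^{p-1}X$. Compute $\Lambda^\lambda_{ME/F}$ for large $\lambda$ through $M$ and through $E$. This shows that $ME\in\cX$ if and only if (\ref{eq u}) holds.

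By Proposition \ref{prop special}(a), $\sigma$ is thus special exactly in type I. In that case $f(\sigma)=1$ by Proposition \ref{prop fixed}, as $\kappa=1$.
\end{proof}

\begin{lemma}\label{lem even}
Let $p=2$, $t=3$, $w=1$, and $e_M\ge4$. Let $\sigma$ have order $2$, break $1$, and leading term $\theta$. For $c\in\cX$ the character $\sigma c-c$ is unramified if and only if $\theta^3$ is the nonzero root $\zeta$ of $S_3$.
\end{lemma}

\begin{proof}
Let $x$ be a uniformizer of $M$ with class $\xi^{2P_i}$. We view $c$ as a quadratic character of $M^\times/U_M^4$ and compute in $\cO_M/(x^4)=k[x]/(x^4)$. Write $\sigma x=x+bx^2+b'x^3$, where $b=\theta^{2P_i}$. The coefficient of $x^4$ in $\sigma^2x-x$ is $b^3+bb'$, so $b'=b^2$. Now $\sigma$ acts trivially on $U_M^2/U_M^4$, and for $y\in k$
\[
\frac{\sigma(1+byx)}{1+byx}\equiv(1+b\sqrt y\,x)^2\,\bigl(1+b^3(y+y^2)x^3\bigr)\pmod{x^4}.
\]
The kernel of $c$ on $U_M^3/U_M^4$ is the image of the norm. By \cite[V, \S3]{serre} it consists of the $1+\zeta^{2P_i}(y+y^2)x^3$. The elements $y+y^2$ form the kernel of the trace to $\F_2$. So $\sigma c-c$ is trivial on units if and only if $b^3=\zeta^{2P_i}$.
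\end{proof}

\section{Automorphism Groups}\label{sec aut}

We now let $M=L_{\ell-1}$ and $t=t_\ell$. Then $\#\Aut_1(L)$ is $\kappa(t)$ times the order of the stabilizer of $L\in\cX$ in $\Aut(M/L_0)$.

\begin{theorem}\label{thm min}
The least value of $\#\Aut_1(L)$ for $L\in\cL$ is $g$.
\end{theorem}

\begin{proof}
The lower bound is clear if $\cI$ is not exceptional, and it follows from Lemma \ref{lem odd} in type I. In type II we have $e_M\ge Q_{\ell-1}\ge4$. The three cube roots and $0$ give a subgroup of order $4$ of $\Aut(M/L_{\ell-2})$. By Lemma \ref{lem even} its orbits on $\cX$ have at most two elements, so every stabilizer is nontrivial.

We show by induction on $\ell$ that the bound is attained. The case $\ell=1$ is clear. Let $\cI'$ be the invariants of $M/K$, and choose $M$ such that $G=\Aut(M/L_0)$ attains the bound for $\cI'$. Then $\#G\le q$. If no element of $G$ is special, the sets $\cX^\sigma$ with $\sigma\ne1$ cover a proportion of at most $(q-1)/q$ of $\cX$. So some stabilizer is trivial.

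Assume that $G$ has a special element, with break $m$. Then $\cI'$ is not exceptional. Indeed, if $\cI'$ is of type I, then $t_{\ell-1}\notin\Z$, whereas $m=t_{\ell-1}$ by Proposition \ref{prop special}. If $\cI'$ is of type II, then $t>3$, $m\le3$, and $e_M\ge8$, which excludes both alternatives of that proposition. Hence $G=\Aut(M/L_{\ell-2})$.

If $p$ is odd, $\cI$ is of type I and $\#G=p$, so we are done. If $p=2$, all $\sigma\ne1$ in $G$ have the same $t'$, so each is special or has no fixed point. Since $f(\sigma)\le1/2$, some stabilizer is trivial if only one element is special. If two are special, then $Q_{\ell-1}\ge4$, so $m=1$ and $w=1$ by Proposition \ref{prop special}. By Lemma \ref{lem even} their leading terms are cube roots of $\zeta$. Their sum is the third one, so $\cI$ is of type II. All stabilizers lie in the subgroup of order $4$ above, and one of them is a proper subgroup because $f(\sigma)\le1/2$.
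\end{proof}

\begin{theorem}\label{thm mean}
We have $\mu g\le\#\cL\le2\mu g$. The second inequality is strict unless $p=2$ and two breaks differ by $2$.
\end{theorem}

\begin{proof}
Choose $L_1,\dots,L_\ell$ in turn, each uniformly from the set $\cX$ of its step. The size of this set does not depend on the earlier choices. By induction and the orbit-stabilizer formula, $L\in\cL$ is obtained with probability proportional to $1/\#\Aut_1(L)$. By Lemma \ref{lem monge} the expected value of $\#\Aut_1(L)$ is then $\#\cL/\mu$. Theorem \ref{thm min} gives the first inequality.

Let $E(m,\theta)$ be the expected value of the sum of $f(\sigma)$ over the $\sigma\in\Aut(M/L_0)$ with break $m$ and leading term $\theta$. Put $E(m)=\sum_\theta E(m,\theta)$. Then
\[
\#\cL=\mu\,\kappa(t)\Bigl(1+\sum_{m<t}E(m)\Bigr).
\]
There are $\kappa(m)-1\le q-1$ possible $\theta$. If $m=t_r$, exactly one automorphism of $L_r$ has break $m$ and leading term $\theta$. Each later step multiplies the expected number of such automorphisms by at most the largest value of $\kappa f(\sigma)$ at that step. This is at most $1$ by Propositions \ref{prop fixed} and \ref{prop special}. So $E(m,\theta)$ is at most the largest value of $f(\sigma)$ at the last step.

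Call $m$ \emph{active} if $E(m)>0$. Let $m_1>m_2>\cdots$ be the active breaks. They are integers congruent to $t$ modulo $p$.

\emph{Odd $p$.} Let $\sigma$ have break $m_a$ with $a\ge2$, and $f(\sigma)>0$. By (\ref{eq tprime}), $t-t'>(p-1)(a-1)$. At most $a-1$ of the numbers $t',t'+1,\dots,t'+(p-1)(a-1)$ are divisible by $p$. So $\nu(t',t)\ge a$ and $E(m_a)\le(q-1)q^{-a}$. If $\cI$ is not exceptional, this also holds for $a=1$ by Lemma \ref{lem odd}, and $\sum E(m)<1$. In type I we have $E(m_1)\le p-1$, so $\#\cL<(p+1)\mu<2\mu g$.

\emph{The case $p=2$.} Put $m_0=t$. Let $A\ge0$ be maximal such that $m_{a-1}-m_a\ne2$ for $1\le a\le A$. For integers $0\le a\le A$ and $b\ge0$ we claim that
\begin{equation}\label{eq gap}
f(\sigma)\le q^{-a-b}\qquad\text{if the break of $\sigma$ is at most }m_a-4b .
\end{equation}
We may assume $f(\sigma)>0$. If $t\in\Z$, then $t-t'\ge2(a+b)$ by (\ref{eq tprime}). If $t\notin\Z$, then $t-t'>2(a+b-1)$, and $2\nmid t'$ because only case (i) of Proposition \ref{prop fixed} is possible. Either way $\nu(t',t)\ge a+b$.

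Hence $E(m_1)+\dots+E(m_A)\le1-q^{-A}$. If there is no other active break, we are done, with a strict inequality. Otherwise $m=m_A-2$ is active. Write $m_A=t_i$.

If $m$ is even, (\ref{eq max}) gives $m+2\ge2m$. So $m=2$ is the last active break, $\kappa(m)=2$, and $E(m)\le q^{-A}$, as required. Let $m$ be odd. An automorphism of $L_{i-1}$ with break $m$ has order $2$, since there is no odd integer between $m$ and $t_i$. If it extends to some $L_i$, it is special at step $i$.

Suppose $m=1$. If only one $\theta$ contributes to $E(1)$, then $E(1)\le q^{-A}$ and we are done. Otherwise $q\ge\kappa(1)\ge4$. Proposition \ref{prop special} and Lemma \ref{lem even} show that $Q_i=2$, that $\zeta$ has three cube roots in $\ker S_1$, and that only these contribute. There are three possibilities.
\begin{itemize}
\item If $A\ge1$, then $E(3)+E(1)\le4q^{-A}\le q^{1-A}$, so $\sum E(m)\le1$.
\item If $A=0$ and $t_{\ell-1}=1$, then $\cI$ is of type II, and $E(1)\le3$ gives $\#\cL\le8\mu=2\mu g$.
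\item If $A=0$ and $1<t_{\ell-1}<3$, then $t_{\ell-1}\equiv1\bmod2$ is not an integer. That step has $\kappa f(\sigma)\le1/q$, so $E(1)\le3/q<1$.
\end{itemize}

Suppose finally that $m>1$. By Proposition \ref{prop special} we have $m=t_{i-1}$, $Q_{i-1}=Q_i=2$, and $e_{L_{i-1}}=m+1$. Moreover the automorphisms of $L_i$ with break $m$ or $m+2$ have order $2$. It suffices to show that $E(m)$ and $\sum_{m'<m}E(m')$ are each at most $q^{-A}/2$.

If $A=0$, then $E(m)\le1/2$ by Proposition \ref{prop special}. If $A\ge1$, consider the step with break $s=t_{i+1}$. Both $m$ and $m+2$ are active, and their values of $t'$ at this step are $(s+m)/2$ and $(s+m)/2+1$. One of these is divisible by $2$, so $s$ is an odd integer by Proposition \ref{prop fixed}. We have $s\ne m+4$ by Proposition \ref{prop special}, since $e_{L_i}=2m+2\ne m+3$. Now let $\sigma$ have break $m$. If $s=m+6$, then $t'=m+3$ is even and less than $e_F^*=2m+2$, so $f(\sigma)\le1/(2q)$ by case (iii). If $s\ge m+8$, then $f(\sigma)\le q^{-2}\le1/(2q)$. If $s=t$, then $A=1$ and this is the bound we need. If $s<t$, this step has $\kappa f(\sigma)\le1/2$, and (\ref{eq gap}) gives $E(m)\le q^{-A}/2$.

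Now let $m'<m$ be active. Consider an automorphism of $L_{i-2}$ with break $m'$ that extends to $L_i$. If $m'\ge3$, then at step $i-1$ we have $\#C\cdot t'\ge m+3>m+1=\#C\cdot e_F^*$. So $t'$ is an integer and $L_{i-1}/F$ is cyclic. At step $i$ the fixed field is still $F$, and $t'$ is replaced by $t'+1/\#C$. This exceeds $e_F^*$ and is not an integer, contrary to Proposition \ref{prop fixed}. Hence $m'=1$. As $m_A-1=e_{L_{i-1}}\ge2\kappa(1)$ and $q\ge\kappa(1)$, (\ref{eq gap}) gives
\[
E(1)\le(\kappa(1)-1)\,q^{-A-\kappa(1)/2}\le q^{-A}/2 .\qedhere
\]
\end{proof}

\section{Minimal Sets of Generating Polynomials}\label{sec gen}

We call a template \emph{minimal} if it consists of exactly one generating polynomial for each $K$-isomorphism class of fields that can be generated by a polynomial with invariants $\cI$.

A break $m$ with $\kappa(m)>1$ is \emph{movable} if $t_i\not\equiv m\bmod p$ for some $t_i>m$. Let $B'$ be the product of the $\kappa(m)$ over the breaks that are not movable. For a movable break we normalize the digit of Proposition \ref{prop pivot} instead of the digit at $\Phi(m)$.

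\begin{algorithm}[\texttt{SmallTemplate}]\label{alg}\mbox{}\\
Input: A field $K$ and invariants $\cI$.\\
Output: A template $\cF'$ that generates all extensions with invariants $\cI$.
\begin{enumerate}
\item For each position $j$ prescribed by $\cI$ let $\tau_j$ contain only the prescribed digit. For the other $j$ let $\tau_j\gets k$ if $j\le\Phi(t_\ell)$, and $\tau_j\gets\{0\}$ otherwise.\hfill[Lemma \ref{lem known}]
\item For $1\le m\le\lfloor t_\ell\rfloor$:
\begin{itemize}
\item If $m$ is movable, take the largest $i$ with $t_i\not\equiv m\bmod p$ and let $\tau_{J_i+P_im}\gets\{0\}$.\hfill[Proposition \ref{prop pivot}]
\item Otherwise let $\tau_{\Phi(m)}$ be a set of representatives of $k/T_m(k)$.\hfill[Lemma \ref{lem known}]
\end{itemize}
\item Return the template with cells $\tau_j$.
\end{enumerate}
\end{algorithm}

Let $d$ be the greatest common divisor of $q-1$, $n$, and the ordinates of the points of the polygon. Let $\cD\subseteq k^\times$ be the subgroup of order $d$. Replacing $\alpha$ by $[\delta]\alpha$ multiplies $\delta_0$ by $\delta^n$ and the residue at a point with ordinate $J$ by $\delta^{-J}$. So it preserves $\cI$ if and only if $\delta\in\cD$, and the $K$-isomorphism classes are the orbits of $\cD$ on $\cL$. If $d=1$, for example if $n$ is a power of $p$, they are just the elements of $\cL$.

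\begin{theorem}\label{thm main}
Let $K$ and $\cI$ be arbitrary. Let $\cF$ be the template of Pauli and Sinclair, $\cF'$ the output of Algorithm \ref{alg}, and $g$ as in Definition \ref{def exc}.
\begin{enumerate}
\item $\cF'$ has $\mu B'$ elements. Each $L\in\cL$ is generated by exactly $B'/\#\Aut_1(L)$ of them.
\item The largest number of polynomials in $\cF$ that generate one $L\in\cL$ is $B/g$, and the average number is at least $B/(2g)$. The same holds for $\cF'$ with $B'$ in place of $B$.
\item $\cF$ is minimal if and only if
\begin{enumerate}
\item $S_m$ is surjective for all $m<t_\ell$, except for $m=t_{\ell-1}$ in type {\rm I}, and
\item $d\mid j$ for every cell $\tau_j$ of $\cF$ with more than one element.
\end{enumerate}
\item $\cF'$ is minimal if and only if
\begin{enumerate}
\item every $m<t_\ell$ for which $S_m$ is not surjective is movable, except for $m=t_{\ell-1}$ in type {\rm I}, and
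\item $d\mid j$ for every cell $\tau_j$ of $\cF'$ with more than one element.
\end{enumerate}
If {\rm(i)} holds, the number of $K$-isomorphism classes is $\frac1d\sum_{\delta\in\cD}\prod_{j:\,\delta^j=1}\#\tau_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For $m\ge1$ let $j(m)$ be the position that is normalized, so $j(m)=J_i+P_im$ if $m$ is movable and $j(m)=\Phi(m)$ otherwise. The $\Phi(m)$ with $m>t_\ell$ are all the integers greater than $\Phi(t_\ell)$.

Let $m$ be movable. By Proposition \ref{prop pivot} the position $j(m)$ is not prescribed. By (\ref{eq cong}) it is exactly divisible by $P_i$, so it determines $i$ and $m$. If $j(m)=\Phi(m')$, then $m'<t_i$, and $\Phi(m')$ is divisible by $P_{i-1}$, a contradiction. So the positions $j(m)$ are distinct, and $\#\cF'=\mu B'$.

The map $\theta\mapsto\varepsilon\theta^{P_i}$ is bijective. The proof of Lemma \ref{lem monge} therefore applies, with one choice instead of $\kappa(m)$ at each movable $m$.

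(b) This follows from Lemma \ref{lem monge}, part (a), and Theorems \ref{thm min} and \ref{thm mean}.

(c), (d) By (b) the map $\cF\to\cL$ is bijective if and only if $B=g$, and $\cF'\to\cL$ is bijective if and only if $B'=g$. For exceptional invariants $t_{\ell-1}$ is not movable. In type II we thus have $B\ge B'\ge8>g$, and both conditions (i) fail. In all other cases the equalities $B=g$ and $B'=g$ are the conditions (i).

Assume (i). The template is minimal if and only if $\cD$ acts trivially on $\cL$. Neither this nor the sizes of the cells depend on the choice of representatives, so we take $[c]$ to be the Teichm\"uller representative. For $\delta\in\cD$ we have $S_m(\delta^m\theta)=\delta^{\Phi(m)}S_m(\theta)$. Hence $T_m(k)$ is stable under multiplication by the $\delta^{\Phi(m)}$. As $p\nmid d$, we can take a stable complement as the set of representatives of $k/T_m(k)$.

Replacing $\alpha$ by $[\delta]\alpha$ now maps the template to itself, by $c_j\mapsto\delta^{-j}c_j$. This is the action of $\cD$ on $\cL$. If $\delta^j\ne1$, then $0$ is the only fixed element of $\tau_j$. So the action is trivial if and only if (ii) holds, and Burnside's lemma gives the number of orbits.
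\end{proof}

When (d)(i) holds, the proof shows that the remaining repetitions are the orbits of $c_j\mapsto\delta^{-j}c_j$. They can be removed by arithmetic in $k$ alone.

If a break is not movable, the repetitions often cannot be removed by a better choice of template.

\begin{theorem}\label{thm none}
Let $d=1$, and assume that $p$ is odd or that no two breaks differ by $2$. Suppose there is a break $m<t_\ell$ with $\kappa(m)>1$ such that, for every $t_i>m$, the number $m+(t_i-m)/p$ is a $p$-adic unit less than $ne_K/((p-1)P_{i-1})$. Then
\[
\mu g<\#\cL<2\mu g .
\]
In particular, no template whose cells have $p$-power size is minimal.
\end{theorem}

\begin{proof}
We have $e_{L_{i-1}}=ne_K/P_{i-1}$, so Lemma \ref{lem descend} applies at every step after $m$. It yields an $L\in\cL$ that has an automorphism with break $m$. Type II is excluded. In type I we have $m\ne t_{\ell-1}$, because for that break $t'=e_F^*$. Hence $\#\Aut_1(L)>g$. By Theorem \ref{thm min} and Lemma \ref{lem monge} this gives $\#\cL>\mu g$. Theorem \ref{thm mean} gives $\#\cL<2\mu g$. Since $\mu g$ is a power of $p$, the number $\#\cL$ is not.
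\end{proof}

\section{Examples}\label{sec ex}

Over $\Q_3$ we use $\pi=3$ and the digits $0,1,2$.

\begin{example}
Let $\cI$ be the invariants of $x^{27}+6x^{18}+9x^{11}+9x^3+3$ over $\Q_3$. The polygon is $\{(1,38),(3,30),(9,18),(27,0)\}$, with breaks $1$, $2$, and $4$. The polynomials $S_1=x^{27}+2x^9$, $S_2=2x^9+x^3$, and $S_4=x^3+2x$ vanish on $\F_3$. The template $\cF$ has $729$ elements, with full cells at $27$, $33$, $36$, $40$, $41$, and $42$.

The breaks $1$ and $2$ are movable, and Algorithm \ref{alg} sets $c_{33}=c_{40}=0$. By Theorem \ref{thm main}(d) the $81$ polynomials
\[
x^{27}+6x^{18}+9c_{42}x^{15}+9c_{41}x^{14}+9x^{11}+9c_{36}x^9+9x^3+9c_{27}+3
\]
generate each extension once. Each extension occurs nine times in $\cF$.
\end{example}

\begin{example}
The polynomial $x^9+6x^6+18x^2+3$ over $\Q_3$ has polygon $\{(1,11),(3,6),(9,0)\}$ and breaks $1$ and $5/2$. We have $\rho_1\sim\alpha^{11}$, $\rho_3\sim-\alpha^6$, and $3\sim-\alpha^9$, so its invariants are of type I. The template $\cF$ is:
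\begin{center}
\small
\begin{tabular}{l|cccccccccc}
&$x^9$&$x^8$&$x^7$&$x^6$&$x^5$&$x^4$&$x^3$&$x^2$&$x^1$&$x^0$\\\hline
$3^2$&$\{0\}$&$\{0\}$&$\{0\}$&$\{0\}$&$\{0\}$&$\{0,1,2\}$&$\{0\}$&$\{2\}$&$\{0\}$&$\{0,1,2\}$\\
$3^1$&$\{0\}$&$\{0\}$&$\{0\}$&$\{2\}$&$\{0\}$&$\{0\}$&$\{0\}$&$\{0\}$&$\{0\}$&$\{1\}$\\
$3^0$&$\{1\}$&$\{0\}$&$\{0\}$&$\{0\}$&$\{0\}$&$\{0\}$&$\{0\}$&$\{0\}$&$\{0\}$&$\{0\}$
\end{tabular}
\end{center}
Since $S_1=x^9-x^3$ is not surjective and does not belong to the steepest segment, the conditions of \cite[Theorem 6.3]{PS} fail. Still, the nine polynomials generate nine non-isomorphic fields by Theorem \ref{thm main}(c).
\end{example}

\begin{example}\label{ex tame}
For $x^6+6$ over $\Q_3$ the only break is $3$, and $S_3=2x^3+2x$. All $S_m$ are surjective, and $\cF$ consists of the nine polynomials $x^6+9c_8x^2+9c_7x+6$. Here $d=2$ does not divide $7$. The substitution $\alpha\mapsto-\alpha$ shows that $x^6+9x+6$ and $x^6+18x+6$ generate isomorphic fields, and there are only six classes. So condition (ii) has to be added to \cite[Theorem 6.3(b)]{PS}.
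\end{example}

\begin{example}
Let $p$ be odd and $e_K\ge2$. Take $t_1=2$ with $Q_1=\kappa(2)=q$, and $t_2=2+p/(p-1)$ with $Q_2=p$. Such a tower is given by $x^q+c\pi^2x^{q-2}-\pi$ for a suitable unit $c$, followed by $x^p+\beta^3x^{p-2}-\beta$ for a root $\beta$ of the first polynomial.

Here $g=1$. Each of the $q-1$ nontrivial automorphisms of $L_1$ has $t'=t_2-1$, so $f(\sigma)=1/q$ by Lemma \ref{lem descend} and Proposition \ref{prop fixed}. Hence
\[
\#\cL=(2-1/q)\,\mu g ,
\]
and the constant $2$ in Theorem \ref{thm mean} cannot be lowered. For $K=\Q_3(\sqrt3)$ we get $\mu=27$, and the $81$ polynomials of $\cF$ generate $45$ fields. A cell has at most three elements and $5\mid45$, so in this case no template at all is minimal.
\end{example}

\begin{example}
For the octic extensions of $\Q_2$ with breaks $1$, $3$, and $5$ we have $\mu=8$ and $g=2$. According to \cite{families} there are $32$ such fields, of which $4$ have two automorphisms, $20$ have four, and $8$ have eight. This agrees with Theorem \ref{thm min}, and it shows that for $p=2$ the upper bound in Theorem \ref{thm mean} is attained.
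\end{example}

\begin{thebibliography}{GJK{\etalchar{+}}26}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[Ama71]{amano}
S.~Amano, \emph{Eisenstein equations of degree $p$ in a $\mathfrak p$-adic field}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{18} (1971), 1--21.

\bibitem[DDM17]{DDM}
I.~Del Corso, R.~Dvornicich, and M.~Monge, \emph{On wild extensions of a $p$-adic field}, J. Number Theory \textbf{174} (2017), 322--342.

\bibitem[DDR16]{DDR}
L.~Demb\'el\'e, F.~Diamond, and D.~P. Roberts, \emph{Serre weights and wild ramification in two-dimensional Galois representations}, Forum Math. Sigma \textbf{4} (2016), e33.

\bibitem[Del84]{deligne}
P.~Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, pp.~119--157.

\bibitem[Dor18]{doris}
C.~Doris, \emph{On enumerating extensions of $p$-adic fields with given invariants}, arXiv:1803.08023.

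\bibitem[FK21]{FK}
E.~Fejzullahu and K.~Keating, \emph{Extensions of local fields given by 3-term Eisenstein polynomials}, arXiv:2101.01858.

\bibitem[GJK+25]{families}
J.~Gu\`ardia, J.~W. Jones, K.~Keating, S.~Pauli, D.~P. Roberts, and D.~Roe, \emph{Families of $p$-adic fields}, arXiv:2507.02360.

\bibitem[GJK+26]{polred}
J.~Gu\`ardia, J.~W. Jones, K.~Keating, S.~Pauli, D.~P. Roberts, and D.~Roe, \emph{Distinguished defining polynomials for extensions of $p$-adic fields}, arXiv:2606.01453.

\bibitem[GP12]{GP}
C.~Greve and S.~Pauli, \emph{Ramification polygons, splitting fields, and Galois groups of Eisenstein polynomials}, Int. J. Number Theory \textbf{8} (2012), 1401--1424.

\bibitem[Hel90]{helou}
C.~Helou, \emph{Non-Galois ramification theory of local fields}, Algebra Berichte, vol.~64, Verlag Reinhard Fischer, Munich, 1990.

\bibitem[HK04]{HK}
X.-D. Hou and K.~Keating, \emph{Enumeration of isomorphism classes of extensions of $p$-adic fields}, J. Number Theory \textbf{104} (2004), 14--61.

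\bibitem[Kra66]{krasner}
M.~Krasner, \emph{Nombre des extensions d'un degr\'e donn\'e d'un corps $\mathfrak p$-adique}, Les Tendances G\'eom. en Alg\`ebre et Th\'eorie des Nombres, CNRS, Paris, 1966, pp.~143--169.

\bibitem[Mon11]{mongecount}
M.~Monge, \emph{Determination of the number of isomorphism classes of extensions of a $\mathfrak p$-adic field}, J. Number Theory \textbf{131} (2011), 1429--1434.

\bibitem[Mon14]{monge}
M.~Monge, \emph{A family of Eisenstein polynomials generating totally ramified extensions, identification of extensions and construction of class fields}, Int. J. Number Theory \textbf{10} (2014), 1699--1727.

\bibitem[PR01]{PR}
S.~Pauli and X.-F. Roblot, \emph{On the computation of all extensions of a $p$-adic field of a given degree}, Math. Comp. \textbf{70} (2001), 1641--1659.

\bibitem[PS15]{PS}
S.~Pauli and B.~Sinclair, \emph{Enumerating extensions of $(\pi)$-adic fields with given invariants}, arXiv:1504.06671. Statements and numbering refer to the version of April 2015.

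\bibitem[Ser79]{serre}
J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics, vol.~67, Springer, New York, 1979.

\bibitem[Sin15]{sinclair}
B.~Sinclair, \emph{Counting extensions of $\mathfrak p$-adic fields with given invariants}, arXiv:1512.06946.

\end{thebibliography}

\end{document}
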